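\documentclass{article}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\QH}{QH^*(X)}
\newcommand{\res}{QH^*(X)^{\mathrm{res}}}
\newcommand{\prim}{H^r(X)^{\mathrm{prim}}}
\newcommand{\vT}{\mathrm{vTev}^X_{g,n,k}}

\title{The quantum Euler class of Fano complete intersections via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short computation of the quantum Euler class of every smooth Fano complete intersection of dimension at least $3$, by reducing it to the trace of a triangular matrix. In index at least $2$ this reproves the formula conjectured by Buch and Pandharipande and established by Cela. In index $1$ we show that the formula stated by Cela is false, and we prove the correct one.
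\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The quantum Euler class as a trace}

Let $X$ be a smooth complex projective variety of dimension $r$, and let $(\QH,\star)$ be its small quantum cohomology ring with rational coefficients. We extend the cup product and $\int_X$ linearly in the quantum parameters, so that $\int_X a\star b=\int_X a\cup b$.

Choose a homogeneous basis $\{\gamma_j\}$ of $H^*(X)$, and define $\{\gamma_j^\vee\}$ by $\int_X\gamma_j\cup\gamma_k^\vee=\delta_{j,k}$. The \textbf{quantum Euler class} of Abrams \cite{Abr} is
$$
\E=\sum_j\gamma_j^\vee\star\gamma_j .
$$
It does not depend on the basis. For $a\in\QH$ of even degree, graded commutativity gives
\begin{equation}\label{eqn:trace}
\int_X\E\star a=\sum_j(-1)^{\deg\gamma_j}\int_X(a\star\gamma_j)\cup\gamma_j^\vee=\mathrm{str}(a\star-).
\end{equation}
Here the supertrace $\mathrm{str}$ is the trace on even classes minus the trace on odd classes. In particular $\int_X\E$ is the Euler characteristic $\chi(X)$. We will read off $\E$ from this standard identity for Frobenius algebras.

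\subsection{Preliminaries on complete intersections}

From here on, $X=V(f_1,\dots,f_L)\subset\PP^{r+L}$ is a smooth complete intersection of dimension $r\geq3$, with $L\geq 1$ and $m_i=\deg f_i\geq2$. As in \cite{BP,Cela}, we write
$$
|\m|=\sum_i m_i,\qquad \m!=\prod_i m_i!,\qquad \m^{a\m+b}=\prod_i m_i^{am_i+b}.
$$

\subsubsection{Cohomology}

Let $\sH$ be the hyperplane class and $\sP$ the point class, so $\sH^r=\m^1\sP$. The Lefschetz theorems give a decomposition
$$
H^*(X)=\mathrm{Span}\{1,\sH,\dots,\sH^r\}\oplus\prim ,
$$
orthogonal for the intersection form, where $\prim$ is the kernel of $\sH\cup-$ on $H^r(X)$. We set
$$
\res=\mathrm{Span}\{1,\sH,\dots,\sH^r\}\otimes\Q[q].
$$

\subsubsection{Quantum cohomology}

We assume that $X$ is Fano. Its index
$$
d=r+L+1-|\m|
$$
then satisfies $1\leq d\leq r$, and $\QH=H^*(X)\otimes\Q[q]$ is graded with $\deg q=2d$. Put
$$
u=\m^{\m}q,\qquad
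\h=\begin{cases}\sH&\text{if }d\geq2,\\ \sH+\m!\,q&\text{if }d=1.\end{cases}
$$
In this notation Givental's relation \cite[Corollaries 9.3 and 10.9]{Gi} (see also \cite[Section 3.2]{P}) is
\begin{equation}\label{eqn:Givental}
\h^{\star(r+1)}=u\,\h^{\star(r+1-d)}.
\end{equation}
We take it as known, as \cite{Cela} does. It is the only computation of Gromov--Witten invariants that we quote.

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
For every smooth Fano complete intersection $X$ as above,
\begin{equation}\label{eqn:main}
\E=\m^{-1}\Big(\chi(X)\,\h^{\star r}+\big(d-\chi(X)\big)\,u\,\h^{\star(r-d)}\Big).
\end{equation}
That is:
\begin{itemize}
\item if $|\m|\leq r+L-1$, then
$$
\E=\m^{-1}\chi(X)\sH^{\star r}+\big(r+L+1-|\m|-\chi(X)\big)\m^{\m-1}q\,\sH^{\star(|\m|-L-1)};
$$
\item if $|\m|=r+L$, then
$$
\E=\m^{-1}\chi(X)(\sH+\m!\,q)^{\star r}+\big(1-\chi(X)\big)\m^{\m-1}q\,(\sH+\m!\,q)^{\star(r-1)}.
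$$
\end{itemize}
\end{theorem}

The first case was conjectured by Buch and Pandharipande \cite[Conjecture 5.14]{BP} and proved by Cela \cite[Theorem 5]{Cela}. \emph{The second case corrects the second case of \cite[Theorem 5]{Cela}, which is false as stated.} Section \ref{sec:compare} locates the error and shows, independently of our proof, that the formula stated there fails for the quartic threefold.

Cela's argument expands each $\sH^i$ in quantum powers of $\sH$. The coefficients are nested alternating sums of products of two-point invariants, and one then counts how often each product occurs in $\sum_i\sH^i\star\sH^{r-i}$. Our proof needs neither the expansion nor the count. A trace can be computed in any basis, and in the basis of quantum powers of $\h$ it is visible from \eqref{eqn:Givental}.

The argument uses two known facts, Propositions \ref{prop:restricted} and \ref{prop:primitive}, both of which we prove. The first is due to Graber and to Buch and Pandharipande \cite[Propositions 5.1 and 5.5]{BP}, and we obtain it by a standard monodromy argument (compare \cite{Hu}). The second says that $\h$ annihilates the primitive classes. For $d\geq2$ this is a degree count, as in \cite[Corollary 5.3]{BP}.

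For $d=1$ the second fact follows from Hu's determination of the three-point invariants \cite{Hu}, which rests on the WDVV equations and the Zariski closure of the monodromy group. Ke \cite{Ke} derived it in even dimension through genus one invariants, and Sheridan \cite{She} has related results for hypersurfaces. We get it instead by intersecting $r$ divisors in $X\times X$. The idea of producing a diagonal from equations for collinear points appears, for the small diagonal, in work of Voisin \cite{V} and Fu \cite{Fu}.

\subsection{Application: virtual Tevelev degrees}

Let $g,n\geq0$ satisfy $2g-2+n>0$, and suppose that $k=r(n+g-1)/d$ is a positive integer. The \textbf{virtual Tevelev degree} $\vT$ is the virtual degree of the map $\overline{\mathcal M}_{g,n}(X,k)\to\overline{\mathcal M}_{g,n}\times X^n$. By Proposition \ref{prop:restricted} and homogeneity, there are unique $P_i,b_i\in\Q$, for $0\leq i\leq r/d$, such that
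$$
\sP=\sum_iP_i\,q^i\,\h^{\star(r-id)},\qquad
\sP^{\star n}\star\E^{\star g}=\sum_ib_i\,q^{k+i}\,\h^{\star(r-id)}.
$$
Theorem \ref{thm:main} and \eqref{eqn:Givental} determine the $b_i$ from the $P_i$.

\begin{corollary}\label{cor:Tev}
In every index $d\geq1$,
$$
\vT=\Big(\sum_{i\geq0}P_i\,\m^{-i\m}\Big)^{n}d^{\,g}\,\m^{k\m-g+1}-\sum_{i\geq1}b_i\,\m^{-i\m+1}.
$$
\end{corollary}

For $d\geq2$ this is the formula of \cite[Proposition 5.16]{BP} and \cite[Theorem 10]{Cela}. For $d=1$ it replaces the second formula of \cite[Theorem 10]{Cela}.

\section{A preliminary computation with lines}

This section is needed only in index one.

\begin{lemma}\label{lem:lines}
If $d=1$, then for all $\gamma,\gamma'\in\prim$ we have
$$
\langle\gamma,\gamma'\rangle^X_{0,1}=-\m!\int_X\gamma\cup\gamma'.
$$
\end{lemma}

\begin{proof}
By deformation invariance we may take $X$ general. Its Fano scheme of lines $F$ is then smooth of the expected dimension $2(r+L-1)-\sum_i(m_i+1)=r-2$, by \cite[Th\'eor\`eme 2.1]{DM}. The space $M=\overline{\mathcal M}_{0,2}(X,1)$ is the $\PP^1\times\PP^1$-bundle over $F$ of triples $(\ell,x,y)$ with $x,y\in\ell$. It is smooth of the virtual dimension $r$, so its virtual class is $[M]$. Let $\mathrm{ev}:M\to X\times X$ be the evaluation map.

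Expand
$$
f_i(sx+ty)=\sum_{j=0}^{m_i}s^{m_i-j}\,t^j\,f_{ij}(x,y),
$$
where $f_{ij}$ has bidegree $(m_i-j,j)$. The forms with $j=0$ or $j=m_i$ vanish on $X\times X$. There are $\sum_i(m_i-1)=r$ others; let $Z\subset X\times X$ be their zero scheme.

The diagonal $\Delta$ lies in $Z$, since $f_i(sx+tx)=0$ for $x\in X$. Away from $\Delta$, the equations of $Z$ are those of $F$, applied to the line through $x$ and $y$. So $\mathrm{ev}$ maps the dense open subset $\{x\neq y\}$ of $M$ isomorphically onto $Z\setminus\Delta$. Hence $Z$ has pure codimension $r$, and its class is the product of the classes of the $r$ divisors:
$$
\mathrm{ev}_*[M]+c\,[\Delta]=\prod_{i=1}^L\prod_{j=1}^{m_i-1}\big((m_i-j)\,\sH\otimes1+j\,(1\otimes\sH)\big).
$$
Here $c$ is the multiplicity of $Z$ along $\Delta$.

Pair this identity with $\sP\otimes1$. The term $\mathrm{ev}_*[M]$ contributes zero, because the lines cover a subset of $X$ of dimension at most $r-1$. Therefore
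$$
c=\prod_i(m_i-1)!\cdot\int_X\sH^r=\m!.
$$
Now pair it with $\gamma\otimes\gamma'$. The right-hand side contributes zero, because $\sH\cup\gamma=\sH\cup\gamma'=0$. We are left with $\langle\gamma,\gamma'\rangle^X_{0,1}+\m!\int_X\gamma\cup\gamma'=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Plan of the proof}

We first establish the following two statements.

\begin{proposition}\label{prop:restricted}
The module $\res$ is a subring of $\QH$ containing $\E$, and $1,\h,\dots,\h^{\star r}$ is a $\Q[q]$-basis of it.
\end{proposition}

\begin{proposition}\label{prop:primitive}
We have $\h\star\gamma=0$ for all $\gamma\in\prim$.
\end{proposition}

By the first, $\E$ is determined by the supertraces of the powers of $\h\star-$. By the second, primitive classes contribute only to the zeroth power. The supertraces are computed in Section \ref{sec:E}.

\subsection{The restricted classes}

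\begin{proof}[Proof of Proposition \ref{prop:restricted}]
Let $B=\prod_i\PP(H^0(\PP^{r+L},\mathcal O(m_i)))$, let $\mathcal X\subset\PP^{r+L}\times B$ be the universal zero locus, and let $U\subset B$ be the open set over which the fibres are smooth of dimension $r$. The monodromy action of $\pi_1(U)$ on $H^*(X)$ preserves $\sH$, the intersection form and, by deformation invariance, the quantum product. So the invariant elements of $\QH$ form a subring. This subring contains $\E$, because $\E$ does not depend on the basis.

The variety $\mathcal X$ is a fibre product of projective bundles over $\PP^{r+L}$. It is therefore smooth and projective, and its cohomology is generated by the hyperplane classes of $\PP^{r+L}$ and of the factors of $B$. The global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del} says that the invariant classes on a fibre of a smooth projective family are the restrictions of classes on a smooth compactification of the total space. Thus the invariant classes on $X$ are the polynomials in $\sH$, and the invariant subring is $\res$.

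Finally, for $i\leq r$, homogeneity shows that $\h^{\star i}-\sH^i$ is a $\Q[q]$-linear combination of $1,\sH,\dots,\sH^{i-1}$. So $1,\h,\dots,\h^{\star r}$ is a basis.
\end{proof}

\subsection{The primitive classes}

\begin{proof}[Proof of Proposition \ref{prop:primitive}]
For $a\in\res$ we have $\sH\star a\in\res$, so
$$
\int_X(\sH\star\gamma)\cup a=\int_X\gamma\cup(\sH\star a)=0.
$$
Hence $\sH\star\gamma$ lies in $\prim\otimes\Q[q]$, and it has degree $r+2$. If $d\geq2$, this forces $\sH\star\gamma=0$. If $d=1$, the divisor equation and Lemma \ref{lem:lines} give, for every primitive $\gamma'$,
$$
\int_X(\sH\star\gamma)\cup\gamma'=q\,\langle\sH,\gamma,\gamma'\rangle^X_{0,1}=-\m!\,q\int_X\gamma\cup\gamma'.
$$
Thus $\sH\star\gamma=-\m!\,q\,\gamma$.
\end{proof}

\subsection{Computation of \texorpdfstring{$\E$}{E}}\label{sec:E}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\E_0$ be the right-hand side of \eqref{eqn:main}. Both $\E$ and $\E_0$ lie in $\res$, which is spanned by the powers of $\h$ and on which the intersection form is nondegenerate. By \eqref{eqn:trace}, it is enough to show that
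\begin{equation}\label{eqn:goal}
\int_X\E_0\star\h^{\star p}=\mathrm{str}(\h^{\star p}\star-)\qquad\text{for all }p\geq0.
\end{equation}
For degree reasons, $\int_X\h^{\star i}=0$ for $i<r$ and $\int_X\h^{\star r}=\m^1$. So for $p=0$ both sides equal $\chi(X)$. In general both sides are homogeneous of degree $2p$ in $\Q[q]$, and so they vanish unless $d$ divides $p$.

It remains to treat $p=ed$ with $e\geq1$. Applying \eqref{eqn:Givental} $e$ times gives
\begin{equation}\label{eqn:periodic}
\h^{\star p}\star\h^{\star i}=u^e\,\h^{\star i}\qquad\text{for }i>r-d.
\end{equation}
Relation \eqref{eqn:Givental} also gives $\E_0\star\h=d\,\m^{-1}\h^{\star(r+1)}$. Hence the left-hand side of \eqref{eqn:goal} is
$$
d\,\m^{-1}\int_X\h^{\star p}\star\h^{\star r}=d\,u^e.
$$

By Proposition \ref{prop:primitive}, the right-hand side is the trace of $\h^{\star p}\star-$ on $\res$. Use the basis $1,\h,\dots,\h^{\star r}$. By \eqref{eqn:periodic}, each of the last $d$ basis vectors is multiplied by $u^e$. Each earlier vector $\h^{\star i}$ is sent to $\h^{\star(i+p)}$. This is either a later basis vector or, by \eqref{eqn:Givental}, a multiple of one of the last $d$, so it adds nothing to the diagonal. The trace is therefore $d\,u^e$ as well.
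\end{proof}

\begin{remark}
Taking traces on $\res$ alone replaces $\chi(X)$ by $r+1$ in this proof and gives
$$
\sum_{i=0}^r\sH^i\star\sH^{r-i}=(r+1)\,\h^{\star r}-(r+1-d)\,u\,\h^{\star(r-d)}.
$$
The right-hand side is the derivative of relation \eqref{eqn:Givental}, in line with the link between Euler classes and Hessians in \cite{Abr}. This identity is \cite[Proposition 14]{Cela}, for which Cela asked for a conceptual explanation.
\end{remark}

\section{Virtual Tevelev degrees}

\begin{proof}[Proof of Corollary \ref{cor:Tev}]
Buch and Pandharipande \cite[Section 1.2]{BP} show that $\vT$ is the coefficient of $q^k$ in $\int_X\sP^{\star n}\star\E^{\star g}$. This coefficient is $\m^1b_0$.

By Proposition \ref{prop:restricted}, the $\Q[q]$-algebra $\res$ is generated by $\h$ subject only to \eqref{eqn:Givental}. So there is a ring homomorphism $\res\to\Q$ with $\h\mapsto1$ and $q\mapsto\m^{-\m}$. By Theorem \ref{thm:main} it sends $\E$ to $d\,\m^{-1}$. Applying it to $\sP^{\star n}\star\E^{\star g}$ gives
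$$
\sum_ib_i\,\m^{-(k+i)\m}=\Big(\sum_iP_i\,\m^{-i\m}\Big)^n\big(d\,\m^{-1}\big)^g,
$$
and we solve for $\m^1b_0$.
\end{proof}

\section{The earlier formula in index one}\label{sec:compare}

For $d=1$, \cite[Theorem 5]{Cela} asserts that $\E$ equals
$$
\widetilde\E=\m^{-1}\chi(X)\sH^{\star r}+\sum_{j=1}^r\m^{-1}\big(j-\chi(X)\big)\binom{r}{j-1}(\m!)^{j-1}\Big[\m^{\m}-\frac{\m!}{j}(r+1)\Big]q^j\sH^{\star(r-j)}.
$$
By Theorem \ref{thm:main}, the coefficient of $q\,\sH^{\star(r-1)}$ in $\E-\widetilde\E$ is
$$
\m^{-1}\,\m!\,\big(r+1-\chi(X)\big)=(-1)^{r+1}\,\m^{-1}\,\m!\,\dim\prim .
$$
So the assertion fails whenever $X$ has nonzero primitive cohomology.

The error is in the proof of \cite[Proposition 13]{Cela}. There the identity $\sH\star\Gamma=0$, where $\Gamma$ is the contribution of the primitive classes to $\E$, is carried over from $d\geq2$ to $d=1$. By Proposition \ref{prop:primitive}, the correct identity in index one is $\sH\star\Gamma=-\m!\,q\,\Gamma$.

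The failure can also be seen from \eqref{eqn:trace} and \eqref{eqn:Givental} alone. Let $X$ be a quartic threefold, so that $\chi(X)=-56$, $\h=\sH+24q$ and $\h^{\star4}=256q\,\h^{\star3}$. Every eigenvalue of $\h\star-$ on $\QH$ is $0$ or $256q$. Hence $\int_X\E\star\h$ is an integer multiple of $256q$. On the other hand, omitting lower powers of $\sH$ and $\h$,
$$
\widetilde\E=-14\,\sH^{\star3}+2280\,q\,\sH^{\star2}+\cdots=-14\,\h^{\star3}+3288\,q\,\h^{\star2}+\cdots .
$$
This gives
$$
\int_X\widetilde\E\star\h=4\,(-14\cdot256+3288)\,q=-1184\,q,
$$
and $256$ does not divide $1184$. Theorem \ref{thm:main} gives instead $\E=-14\,\h^{\star3}+3648\,q\,\h^{\star2}$, for which $\int_X\E\star\h=256q$.

\end{document}
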